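\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\wdt}{\textit{wdt}}

\title{Perfect phylogenies via the Minimum Uncovering Branching problem:
a short proof for instances of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Baghirova, Galby, and
Milani\v{c} that the Minimum Uncovering Branching problem, which arises in the
reconstruction of tumor phylogenies, can be solved in polynomial time on instances of
bounded width.
The proof has two steps.
Exchanging a single arc shows that an instance of width $k$ has an optimal branching
with at most $k$ leaves.
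Such a branching can be built one vertex at a time while remembering at most $k$
vertices, so the problem reduces to finding a shortest path in an acyclic digraph.
The only theorem we use is Dilworth's.
For an $m\times n$ matrix of width $k$, the algorithm takes time
$\mathcal{O}(n^{2k}+n^2m)$, whereas the earlier bound has an exponent quadratic in~$k$.

\bigskip
\noindent{\bf Keywords:}
perfect phylogeny, branching, width, Dilworth's theorem, shortest path

\bigskip
\noindent{\bf MSC (2020):}
05C85, 05C20, 06A07, 90C39, 92D10
\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns the \textsc{Minimum Uncovering Branching} (MUB) problem of
Hujdurovi\'c, Husi\'c, Milani\v{c}, Rizzi, and Tomescu~\cite{PPVB}.
The columns of a binary matrix are viewed as sets of rows, and each of these sets may be
attached to one larger set containing it.
Every set pays for those of its elements that lie in none of the sets attached to it, and
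the total payment is to be minimized.
The \emph{width} of an instance is the largest number of its sets that are pairwise
incomparable under inclusion.
Formal definitions are given in Section~\ref{sec:preliminaries}.

\subsection*{Motivation: computational phylogenetics}

Suppose that the rows of the matrix are samples of a tumor and the columns record which
mutations were found in them.
If every mutation arises once and is never lost, and every sample consists of cells of one
type, then the matrix is explained by a tree called a \emph{perfect phylogeny}.
Real samples mix several cell types.
Hajirasouliha and Raphael~\cite{HajRap} therefore proposed to write each row as a bitwise OR
of new rows, using as few rows as possible, so that the new matrix has a perfect phylogeny.
In the form studied in~\cite{CompAndAlg}, this task is equivalent to the MUB
problem~\cite[Theorem~2.1]{PPVB}.

\subsection*{State of the art}

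The MUB problem is \textsf{NP}-hard~\cite{CompAndAlg}, and it is \textsf{APX}-hard even when
no three sets form a chain~\cite{PPVB}.
Sheu and Wang~\cite{SW} studied its parameterized complexity with respect to the cost of a
solution.
For instances of width $k$, a $k$-approximation algorithm was given in~\cite{PPVB}.
Baghirova, Galby, and Milani\v{c}~\cite[Theorem~4.8]{BGM} then proved that an $m\times n$
instance of width $k$ can be solved exactly in time
\begin{equation}\label{eq:old}
\mathcal{O}\bigl(n^{k(k+1)}\cdot(k^4+n^{2+o(1)})+n^2m\bigr)\,.
\end{equation}
We know of no other proof of this theorem.

Their argument first discards the sets below a suitable maximum antichain, so that the
remaining instance has a unique maximum antichain.
An analysis of alternating sequences of arcs then yields an optimal branching with at most
$k$ leaves~\cite[Lemmas~4.3--4.5]{BGM}.
Finally, the algorithm guesses the arcs entering the vertices of in-degree at least two and
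completes each guess by a perfect matching~\cite[Lemmas~4.6 and~4.7]{BGM}.

\subsection*{Our results}

We give a short proof that the problem can be solved in time $\mathcal{O}(n^{2k}+n^2m)$
(Theorem~\ref{thm:main}).
As $2k\le k(k+1)$, this implies~\eqref{eq:old} for every $k\ge 1$.
The proof needs no reduction of the instance, no alternating sequences, and no matching or
flow algorithm.
Its only external ingredient is Dilworth's theorem, which is also used in~\cite{BGM}.

The key fact that some optimal branching has at most $k$ leaves is due to Baghirova et
al., and the exchange we use to prove it is the two-arc case of their exchange along an
alternating sequence.
The simplification comes from measuring progress differently.
We fix one chain partition of the whole instance and take an optimal branching that shares
as many arcs with it as possible.
A single exchange then finishes the argument.
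We also replace guessing and matching by one sweep through the sets in order of size.

Both techniques have classical precedents.
Choosing a solution closest to a fixed one is a standard device in matching and matroid
theory, used for instance to prove the Mendelsohn--Dulmage theorem~\cite{MD}.
For branchings without costs, Las Vergnas~\cite{LV} bounded the minimum number of leaves by
the independence number, and the reattachment of a single vertex appears as a
\emph{1-change} in the work of Gutin, Razgon, and Kim~\cite{GRK}.
The sweep is in the spirit of the pebbling algorithm of Fortune, Hopcroft, and
Wyllie~\cite{FHW} for disjoint paths in acyclic digraphs.
None of these results is needed below.

\subsection*{Structure of the paper}

Section~\ref{sec:preliminaries} fixes the notation and states the problem.
Section~\ref{sec:boundedwidth} contains the whole proof, and Section~\ref{sec:conclusion}
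closes with two questions.

\section{Preliminaries}\label{sec:preliminaries}

We write $[p]=\{1,\ldots,p\}$ and use $\subset$ for proper inclusion.
For a family $S$ of sets, $\bigcup S$ is the union of its members, with
$\bigcup\emptyset=\emptyset$.
A family is a \emph{chain} if every two of its members are comparable under inclusion, and an
\emph{antichain} if no two distinct members are.
The \emph{width} of a family is the largest size of an antichain contained in it.

\begin{theorem}[Dilworth~\cite{Dilworth}]\label{thm:dilworth}
A finite family of sets of width $k$ can be partitioned into $k$ chains.
\end{theorem}

Running times refer to the unit-cost RAM model, and the constants hidden in the
$\mathcal{O}$-notation are absolute.
All our counting uses one estimate: for integers $n\ge1$ and $t\ge0$,
\begin{equation}\label{eq:count}
\sum_{j=0}^{t}4^j\binom{n}{j}\;\le\; n^t\sum_{j=0}^{t}\frac{4^j}{j!}\;\le\; e^4n^t\,.
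\end{equation}

\subsection*{The Minimum Uncovering Branching (MUB) problem}

We follow the terminology of~\cite{BGM,PPVB}.
Let $M\in\{0,1\}^{m\times n}$ with $m,n\ge1$.
The \emph{support} of a column is the set of indices of the rows in which it has a~$1$.
Let $V$ be the family of distinct supports, so that $|V|\le n$.
The \emph{containment digraph} $D_M$ has vertex set $V$ and an arc $(u,v)$ whenever
$u\subset v$.
We write $\wdt(M)$ for the width of~$V$.

A \emph{branching} is a set $B$ of arcs of $D_M$ no two of which have the same tail.
For $v\in V$, let $N_B^-(v)=\{u\colon (u,v)\in B\}$.
The vertex $v$ is a \emph{leaf} of $B$ if $N_B^-(v)=\emptyset$.
A row $r\in v$ is \emph{covered} in $v$ if $r\in\bigcup N_B^-(v)$, and otherwise $(r,v)$ is an
\emph{uncovered pair}.
The set $U(B)$ of uncovered pairs thus has size
\begin{equation}\label{eq:cost}
|U(B)|=\sum_{v\in V}\Bigl|\,v\setminus\bigcup N_B^-(v)\Bigr|\,.
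\end{equation}
The minimum of $|U(B)|$ over all branchings is denoted by $\beta(M)$, and a branching
attaining it is \emph{optimal}.

\medskip
\noindent\rule[0.5ex]{\linewidth}{1pt}
{\sc Minimum Uncovering Branching (MUB):}\\
\noindent\rule[0.5ex]{\linewidth}{0.5pt}
{\em Input:}\quad A binary matrix $M$.\\
{\em Task:}\quad Compute $\beta(M)$.\\
\noindent\rule[0.5ex]{\linewidth}{1pt}

\section{Instances of bounded width}\label{sec:boundedwidth}

Throughout this section, $k=\wdt(M)$, and the vertices of $D_M$ are numbered
$v_1,\ldots,v_p$ so that $|v_1|\le\cdots\le|v_p|$.
Every arc of $D_M$ then goes from a smaller index to a larger one.

Informally, the algorithm visits $v_1,\ldots,v_p$ in turn and keeps a pool of the visited
vertices that have not yet been given an outgoing arc.
Each new vertex takes its in-neighbors out of the pool and then joins the pool itself.
The pool therefore grows only at leaves.
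Our first lemma shows that $k$ leaves suffice, so only pools of size at most $k$ have to be
considered.

\begin{lemma}\label{lem:leaves}
Some optimal branching of $D_M$ has at most $k$ leaves.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:dilworth}, we can partition $V$ into $k$ chains.
Let $P$ be the set of arcs that join a vertex to its immediate successor in its chain, and
choose an optimal branching $B$ with $|B\cap P|$ as large as possible.
We show that every leaf of $B$ is the smallest member of its chain.

Suppose instead that $(u,v)\in P$ for some leaf $v$ of $B$.
Obtain a branching $B'$ from $B$ by deleting the arc leaving $u$, if there is one, and adding
$(u,v)$.
Nothing was covered in $v$ before, so the term of $v$ in~\eqref{eq:cost} decreases by exactly
$|u|$.
The only other term that can change is that of the former out-neighbor of $u$, and it
increases by at most $|u|$.
Hence $B'$ is optimal.
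But $(u,v)$ is not in $B$ and is the only arc of $P$ leaving $u$, so
$|B'\cap P|=|B\cap P|+1$, a contradiction.
\end{proof}

We now record the possible pools in an auxiliary digraph $H$.
Its nodes are the subfamilies $R\subseteq V$ with $|R|\le k$.
The \emph{level} of $R$ is the largest $i$ with $v_i\in R$, and the level of $\emptyset$ is~$0$.
For every $i\in[p]$, every node $R$ of level $i-1$, and every
$S\subseteq\{u\in R\colon u\subset v_i\}$, the digraph $H$ has an arc
\[
R\;\longrightarrow\;(R\setminus S)\cup\{v_i\}
\qquad\text{of length}\qquad \Bigl|\,v_i\setminus\bigcup S\Bigr|\,,
\]
provided that $|(R\setminus S)\cup\{v_i\}|\le k$.
Each arc raises the level by one, so $H$ is acyclic.
A path in $H$ is \emph{complete} if it leads from $\emptyset$ to a node of level~$p$.

For example, the sets $v_1=\{1\}$, $v_2=\{2\}$, $v_3=\{1,2\}$, $v_4=\{2,3\}$, $v_5=\{1,2,3\}$
form a family of width~$2$.
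The branching $\{(v_1,v_3),(v_2,v_4),(v_3,v_5),(v_4,v_5)\}$ has four uncovered pairs and
corresponds to the complete path
\[
\emptyset\xrightarrow{\;1\;}\{v_1\}\xrightarrow{\;1\;}\{v_1,v_2\}
\xrightarrow{\;1\;}\{v_2,v_3\}\xrightarrow{\;1\;}\{v_3,v_4\}\xrightarrow{\;0\;}\{v_5\}\,.
\]

\begin{lemma}\label{lem:paths}
The following hold.
\begin{itemize}
\item[(i)] If $R_0,\ldots,R_p$ is a complete path, then
$B=\{(u,v_i)\colon i\in[p],\ u\in R_{i-1}\setminus R_i\}$ is a branching, and $|U(B)|$ is the
length of the path.
\item[(ii)] Every branching with at most $k$ leaves arises in this way from a complete path.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Along the path, each vertex of $D_M$ is inserted only once, so it is removed at most once.
Hence $B$ is a branching.
The $i$th arc of the path is the one defined by $S=R_{i-1}\setminus R_i=N_B^-(v_i)$, so its
length is the term of $v_i$ in~\eqref{eq:cost}.

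(ii) Let $B$ be a branching with at most $k$ leaves, and let $S_i=N_B^-(v_i)$ for $i\in[p]$.
Set $R_0=\emptyset$ and $R_i=\{v_1,\ldots,v_i\}\setminus(S_1\cup\cdots\cup S_i)$.
The families $S_i$ are pairwise disjoint and $S_i\subseteq\{v_1,\ldots,v_{i-1}\}$.
Therefore $S_i\subseteq R_{i-1}$ and $R_i=(R_{i-1}\setminus S_i)\cup\{v_i\}$.
In particular, $R_i$ has level $i$ and
\[
|R_i|=|R_{i-1}|+1-|S_i|\,.
\]
The size increases only when $v_i$ is a leaf, and then by one, so $|R_i|\le k$ for all $i$.
Thus $R_0,\ldots,R_p$ is a complete path, and it yields $B$.
\end{proof}

The main theorem now follows by counting.

\begin{theorem}\label{thm:main}
Given a matrix $M\in\{0,1\}^{m\times n}$, the value $\beta(M)$ and an optimal branching of
$D_M$ can be computed in time $\mathcal{O}(n^{2k}+n^2m)$, where $k=\wdt(M)$.
\end{theorem}

\begin{proof}
We use the following algorithm.

\medskip
\noindent\textbf{Algorithm}
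\begin{itemize}
\item[1.] Compute $D_M$, sort its vertices by size, and list the distinct rows of $M$ with
their multiplicities.
\item[2.] For $j=1,2,\ldots$, test all $j$-element subfamilies of $V$, stopping at the first
$j$ for which none is an antichain. Set $k=j-1$.
\item[3.] Construct $H$ and find a shortest complete path.
\item[4.] Return its length and the branching given by Lemma~\ref{lem:paths}(i).
\end{itemize}

\noindent\textbf{Correctness.}
By Lemma~\ref{lem:paths}(i), every complete path has length at least $\beta(M)$.
By Lemmas~\ref{lem:leaves} and~\ref{lem:paths}(ii), some complete path has length exactly
$\beta(M)$.

\medskip
\noindent\textbf{Time complexity.}
Step~1 takes time $\mathcal{O}(n^2m)$, by comparing the columns in pairs and radix sorting the
rows.
Each test in Step~2 takes time $\mathcal{O}(j^2)$, and $j^2\le4^j$.
By~\eqref{eq:count}, this step takes time $\mathcal{O}(n^{k+1})$, which is in
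$\mathcal{O}(n^{2k})$.

For Step~3, note that a row $r$ is determined by the minimal members of
$\{v\in V\colon r\in v\}$, and these form an antichain.
By~\eqref{eq:count}, the matrix thus has only $\mathcal{O}(n^k)$ distinct rows.
The length of an arc leaving a node of size $j$ can therefore be computed in time
$\mathcal{O}((j+1)n^k)$, by adding the multiplicities of the distinct rows that lie in $v_i$
and in no member of $S$.
(The nodes of size $j$ are stored in a $j$-dimensional array, so the head of the arc is
located in time $\mathcal{O}(j+1)$.)
There are at most $\binom nj$ nodes of size $j$, each with at most $2^j$ choices of $S$.
Since $2^j(j+1)\le 4^j$, the estimate~\eqref{eq:count} shows that $H$ is constructed in time
\[
\mathcal{O}\Biggl(n^k\sum_{j=0}^k2^j(j+1)\binom nj\Biggr)=\mathcal{O}(n^{2k})\,.
\]
As $H$ is acyclic, a shortest complete path, and with it the output of Step~4, is found in
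time linear in the size of $H$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the polynomial-time solvability of the MUB problem on instances of bounded
width from one exchange and one shortest path computation.
The number of leaves in Lemma~\ref{lem:leaves} cannot be lowered.
In any branching, every vertex is reachable from a leaf, and the vertices reachable from a
given leaf form a chain, so there are at least $k$ leaves.

Our argument does not address the following two questions, both raised in~\cite{BGM}.
\begin{enumerate}
\item[i)] Can the width be removed from the exponent of the running time, that is, is there
an \textsf{FPT} algorithm for this parameter?
\item[ii)] Can $\beta(M)$ be approximated within a constant factor in polynomial time when
the width is unbounded?
\end{enumerate}

\end{document}
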